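# Sano's operator detects the unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano's operator $e$ on Khovanov homology is twice an integral operator $f$. We show that, over any field, the derivative of the Bar-Natan differential is homotopic to a commutator with $f$. It follows that $f$ acts nontrivially on the reduced mod 2 Khovanov homology of every nontrivial knot. It also follows that $e$ is null-homotopic on the rational Bar-Natan complex only for the unknot. As an application, the reduced mod 2 Khovanov homology of every nontrivial knot contains a shifted copy of that of a trefoil.

## 1 Introduction

Following the construction of tautological classes by Gorsky, Hogancamp and Mellit [GHM], Sano [S1, S2] defined an endomorphism $e$ of bidegree $(-2,-4)$ on Khovanov homology. It separates the Conway knot from its Kinoshita–Terasaka mutant [S1]. Together with a Steenrod square, it shows that the Conway knot is not slice [Gr].

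These applications rest on machine computation, and they leave a basic question unanswered: can the operator be trivial on a nontrivial knot? We have not seen this question posed in print. This note answers it in the negative in two settings. The method is to write the Bar-Natan differential in terms of the operator, so that the operator cannot vanish when there is torsion.

The closest earlier work is Cheng's theorem [Ch] that Turner's differential $b$ is nonzero on the reduced mod 2 homology of every nontrivial knot. We use that theorem. We also use a version, valid in any characteristic, of the model in [Ch, Section 3], which goes back to Ballinger [Ba] and Khovanov and Rozansky [KR]. Our commutator formula has a precedent in rational HOMFLY-PT homology, where the $\mathfrak{sl}_2$ action relates Rasmussen's differentials $d_1$ and $d_{-1}$ [R, CG].

We now state the results, with notation recalled in Section 2. Let $D$ be a based, oriented knot diagram with $n$ crossings. Number the passages through crossings $1,\dots,2n$, starting at the basepoint. Let $p_c<p'_c$ be the two passages through a crossing $c$. Write $a\prec c$ if $p_a<p_c<p'_a<p'_c$. Let $\chi_c$ be the reversed saddle map at $c$.

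**Definition 1.1.** The *halved Sano operator* of $D$ is
$$f=\sum_{a\prec c}(-1)^{p_a+p_c}\,\chi_a\chi_c .$$

It is defined over $\mathbb Z$, and $e=2f$. It acts on the reduced Bar-Natan complex $(C,\partial)$ over $k[h]$, for any field $k$.

**Theorem 1.2.** *Let $D$ be any diagram of a nontrivial knot $K$.*

1. *The operator $f$ is nonzero on $\widetilde{Kh}(K;\mathbb F_2)$.*
2. *Suppose $k$ has characteristic zero. Let $m\ge1$ be least such that $k[h]/(h^m)$ is a summand of $H(C)$. Then $m$ exists, and $e$ is nonzero on $H(C/h^m)$. In particular, $e$ is not null-homotopic on $C$.*

For the unknot, $C$ is homotopy equivalent to $k[h]$ in homological degree zero, so $f$ is null-homotopic. Thus each part of the theorem characterizes nontrivial knots.

Both parts come from one identity. Let $\dot\partial$ be the entrywise derivative of $\partial$ with respect to $h$.

**Proposition 1.3.** *Over any field there are $k[h]$-linear endomorphisms $d$ and $A$ of $C$, where $d$ has bidegree $(3,6)$ and anticommutes with $\partial$, such that*
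$$\dot\partial=(df-fd)+(\partial A-A\partial).$$
*In particular, $b=df-fd$ on $\widetilde{Kh}(K;k)$.*

The identity also constrains the homology groups themselves.

**Corollary 1.4.** *For every nontrivial knot $K$, the bigraded vector space $\widetilde{Kh}(K;\mathbb F_2)$ contains a shifted copy of the reduced homology of the right-handed or the left-handed trefoil.*

Kronheimer and Mrowka [KM] showed that this space has dimension at least three. Cheng's theorem places two generators in bidegrees differing by $(1,2)$. The corollary locates a third.

### 1.1 What is still missing?

We do not prove that $e$ is nonzero on $\widetilde{Kh}(K;\mathbb Q)$ for every nontrivial knot. Theorem 1.2 gives this when $m=1$, and Section 5 gives it when the reduced integral homology has no 2-torsion. It would follow in general from a positive answer to the question below, which we leave open.

**Problem 1.5** ([KWZ, Question 9.4])**.** Is $b$ nonzero on $\widetilde{Kh}(K;\mathbb Q)$ for every nontrivial knot?

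### 1.2 Outline

Section 2 recalls the Bar-Natan complex and the results we quote. Section 3 replaces the cube of resolutions by a cube of Koszul complexes. Section 4 finds a first-order differential operator commuting with the differential of that cube, and deduces Proposition 1.3. Section 5 proves Theorem 1.2 and Corollary 1.4.

## 2 A short review of the Bar-Natan complex

Fix a field $k$. To a resolution $\sigma$ of $D$ assign the ring
$$R_\sigma=k[h][X_Z]\big/(X_Z^2+hX_Z).$$
There is one variable $X_Z$ for each circle $Z$, and the variable of the based circle is set to zero. A merge identifies two variables. A split into circles $Z,Z'$ multiplies by $X_Z+X_{Z'}+h$.

With the usual signs on the edges of the cube, these maps give the reduced Bar-Natan complex $(C,\partial)$ [BN]. The variables $h$ and $X_Z$ have bidegree $(0,-2)$, and $\partial$ has bidegree $(1,0)$. We use the basis of square-free monomials in the $X_Z$.

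The homology of $C/h$ is the reduced Khovanov homology $\widetilde{Kh}(K;k)$. Write $\partial=\partial_0+h\partial_1+\cdots$. Turner's differential $b$ is the map of bidegree $(1,2)$ induced on this homology by $\partial_1$, or equivalently by $\dot\partial$.

The map $\chi_c$ runs backwards along each edge of the cube in direction $c$, by the saddle map with the sign of that edge. The $\chi_c$ have bidegree $(-1,-2)$, anticommute with one another, and square to zero. If $c(p)$ is the crossing at passage $p$, then Sano's operator is
$$e=\sum_{p<r}(-1)^{p+r}\chi_{c(p)}\chi_{c(r)};$$
see [Gr, (2.1)].

By planarity, $p_c$ and $p'_c$ have opposite parity. The four terms of $e$ involving two given crossings therefore cancel unless the crossings are interlaced. If $a\prec c$, they sum to $2(-1)^{p_a+p_c}\chi_a\chi_c$. Hence $e=2f$, a divisibility already observed by Sano.

Since $k[h]$ is a graded principal ideal domain, $C$ splits as
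$$C\;\cong\;k[h]\;\oplus\;\bigoplus_i\Big(k[h]\xrightarrow{\;h^{m_i}\;}k[h]\Big),\qquad m_i\ge0. \tag{2.1}$$
There is exactly one unpaired summand, by Lee's degeneration theorem [L]. The proof of that theorem in [BNM] applies over any field, using the idempotents $-X/h$ and $1+X/h$ after inverting $h$.

We quote two further results. Let $K$ be a nontrivial knot.

* **(Kronheimer–Mrowka [KM].)** $\dim\widetilde{Kh}(K;\mathbb Q)>1$.
* **(Cheng [Ch, Theorem 1.2].)** $b\neq0$ on $\widetilde{Kh}(K;\mathbb F_2)$.

## 3 A cube of Koszul complexes

Assume $n\geq1$. Cut $D$ at the basepoint and number the edges $0,\dots,2n$, so that passage $p$ leads from edge $p-1$ to edge $p$. Let $P=k[h][\delta_c]$, with one variable for each crossing. Define $Y_0,\dots,Y_{2n}\in P$ by
$$Y_0=0,\qquad Y_{p_c}-Y_{p_c-1}=\delta_c,\qquad Y_{p'_c}-Y_{p'_c-1}=-\delta_c .$$
Then $Y_{2n}=0$. Writing $p=p_c$ and $p'=p'_c$, put
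$$y_c=Y_p-Y_{p'-1},\qquad z_c=Y_{p-1}+Y_{p'-1}+h .$$
Only the crossings met exactly once between $p$ and $p'$ contribute to $y_c$. Thus
$$y_c=\sum_{a\prec c}\delta_a-\sum_{c\prec a}\delta_a. \tag{3.1}$$

For $W(Y)=Y^3/3+hY^2/2$, direct expansion over $\mathbb Q$ gives
$$\delta_cy_cz_c=W(Y_p)-W(Y_{p-1})+W(Y_{p'})-W(Y_{p'-1}).$$
Summing over $c$, the right side telescopes. The resulting identity has integer coefficients, so over any field
$$\sum_c\delta_cy_cz_c=0. \tag{3.2}$$

To each crossing assign the free $P$-module $N_c$ with basis $o_0,o_1,u_0,u_1$, of *weights* $0,1,1,0$. The variables $h$ and $\delta_c$ have weight $2$, and parity means weight modulo $2$. The vectors $o_i$ belong to the oriented smoothing and the $u_i$ to the other smoothing. Dropping the subscript $c$, define three odd operators:

| | $o_0$ | $o_1$ | $u_0$ | $u_1$ |
|---|---|---|---|---|
| $Q$ | $y\,o_1$ | $\delta z\,o_0$ | $-\delta y\,u_1$ | $-z\,u_0$ |
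| $S$ | $u_0$ | $\delta\,u_1$ | $0$ | $0$ |
| $\bar S$ | $0$ | $0$ | $\delta\,o_0$ | $o_1$ |

The operator $Q$ raises weight by $3$, while $S$ and $\bar S$ raise it by $1$. All brackets below are supercommutators. The table gives
$$Q^2=\delta yz,\qquad [Q,S]=[Q,\bar S]=0,\qquad S^2=\bar S^2=0,\qquad [S,\bar S]=\delta .$$

At a positive crossing put $(T_c,H_c)=(S,\bar S)$. At a negative crossing put $(T_c,H_c)=(\bar S,S)$.

Let $N=\bigotimes_cN_c$, the tensor product over $P$ with Koszul signs. From now on $Q=\sum Q_c$ and $T=\sum T_c$. We have $N=\bigoplus_\sigma N_\sigma$, summed over resolutions, and we call the homological degree of $\sigma$ its *height*. The operator $Q$ preserves each $N_\sigma$, while $T$ raises height by one and $H_c$ lowers it by one.

By (3.2), $Q^2=0$. Hence $\mathcal D=Q+T$ satisfies
$$\mathcal D^2=0,\qquad[\mathcal D,H_c]=\delta_c. \tag{3.3}$$

Put $X_p=Y_p$ for even $p$, and $X_p=-Y_p-h$ for odd $p$. Then
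$$\delta_c=(-1)^{p_c}\,(X_{p_c}+X_{p_c-1}+h). \tag{3.4}$$

**Lemma 3.1.** *$H(N_\sigma,Q)$ is a free $R_\sigma$-module on one homogeneous generator $v_\sigma$. The element $X_p\in P$ acts as the variable of the circle containing edge $p$.*

*Proof.* Set $(\ell_c,g_c)=(y_c,\delta_cz_c)$ at an oriented smoothing of $\sigma$, and $(\ell_c,g_c)=(z_c,\delta_cy_c)$ at an unoriented one. Up to the signs of basis vectors, $N_\sigma$ is $P\otimes\Lambda(k^n)$, and $Q$ is exterior multiplication by $\ell$ plus contraction with $g$.

*The linear forms.* The ring $P$ is generated over $k[h]$ by the $Y_p$, subject to $Y_0=0$ and one relation
$$Y_p-Y_{p-1}=Y_{p'-1}-Y_{p'}$$
for each crossing. Recall that $p$ and $p'$ have opposite parity. This relation together with $\ell_c=0$ therefore says exactly that $X$ is constant along both arcs of the smoothing at $c$. So $P/(\ell)$ is the polynomial ring over $k[h]$ on the variables $X_Z$ of the unbased circles. If there are $t$ such circles, the $\ell_c$ span a space of dimension $r=n-t$.

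*The quadratic forms.* Let $\varphi(Y)=Y^2+hY$, and note that $\varphi(Y_p)=\varphi(X_p)$. For either smoothing,
$$g_c\equiv\delta_c\,(Y_p+Y_{p-1}+h)=\varphi(X_p)-\varphi(X_{p-1})\pmod{\ell_c}.$$
Edges $p-1$ and $p$ lie on the two arcs of the smoothing, as do edges $p'-1$ and $p'$. Following the knot from $X_0=0$, we see that the $g_c$ span, in $P/(\ell)$, the same $t$-dimensional space as the $\varphi(X_Z)$.

*The homology.* Choose a basis $w_1,\dots,w_n$ of $k^n$ in which $\ell=(\ell'_1,\dots,\ell'_r,0,\dots,0)$. Let $g'_j$ be the corresponding components of $g$. The $\ell'_j$ form a regular sequence, and $\sum_{j\le r}\ell'_jg'_j=0$ by (3.2). Hence $g'_j\in(\ell)$ for $j\le r$. It follows that $g'_{r+1},\dots,g'_n$ form a basis of the span of the $\varphi(X_Z)$, and so are a regular sequence in $P/(\ell)$.

Take the coefficient of $w_1\wedge\dots\wedge w_r$ modulo $(\ell)$. Up to sign, this is a $P$-linear chain map from $N_\sigma$ to the Koszul complex of $g'_{r+1},\dots,g'_n$ over $P/(\ell)$.

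Filter both complexes by polynomial degree minus exterior degree. The filtration is finite in each weight. On the associated graded of $N_\sigma$ only multiplication by $\ell$ survives, and on that of the target the differential is zero. There our map is a quasi-isomorphism, by regularity of the $\ell'_j$. So it is a quasi-isomorphism, and the homology is $P/(\ell,g)=R_\sigma$. ∎

**Lemma 3.2.** *The generators $v_\sigma$ can be scaled so that $H(N,Q)=C$, the map induced by $T$ is $\partial$, and the map induced by $H_c$ is $(-1)^{p_c}\chi_c$. Up to an additive constant, the quantum grading is then height minus weight.*

*Proof.* Consider an edge of the cube at $c$, and name its ends so that $\sigma'$ is obtained from $\sigma$ by a merge. The maps $T_c$ and $H_c$ induce $P$-linear maps in the two directions along this edge, say
$$v_\sigma\mapsto\lambda v_{\sigma'},\qquad v_{\sigma'}\mapsto\mu v_\sigma,$$
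with $\lambda$ and $\mu$ homogeneous. Their composite is $\delta_c$, which by (3.4) is a nonzero linear form in $R_\sigma$. So one of $\lambda,\mu$ is a nonzero constant.

It cannot be $\mu$, because $X_{p_c}-X_{p_c-1}$ vanishes in $R_{\sigma'}$ but not in $R_\sigma$. Thus $\lambda\in k^\times$ and $\mu=\delta_c/\lambda$. By (3.4) there is $\alpha\in k^\times$ such that, along this edge, $T_c$ induces $\alpha$ times the saddle map and $H_c$ induces $(-1)^{p_c}\alpha^{-1}$ times the reversed saddle map.

The two composites of saddle maps around a face of the cube are equal. They are nonzero, since they send $1$ to an element that becomes a power of $h$ when all $X_Z$ are set to zero. As $T^2=0$, the ratios of the scalars $\alpha$ to the usual edge signs form a $k^\times$-valued $1$-cocycle on the cube. This cocycle is a coboundary, and rescaling the $v_\sigma$ removes it.

Finally, height minus weight is preserved by $\partial$, and is lowered by $2$ by $h$ and by each $X_Z$. These properties determine the quantum grading up to a constant. ∎

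Each $R_\sigma v_\sigma$ lies in a single parity, and the edge maps are odd and nonzero. We record the consequence:

$(\ast)$ *On $C$, parity agrees with height modulo $2$, up to an overall constant.*

## 4 A connection on the cube

Let $\partial_h$ denote coefficientwise differentiation on $N$, with the $\delta_c$ held fixed. Among $\delta_c$, $y_c$ and $z_c$, only $z_c$ involves $h$. Hence $[\partial_h,\mathcal D]=\dot Q=\sum_c\dot Q_c$, where
$$\dot Q_c\,o_1=\delta_c\,o_0,\qquad \dot Q_c\,u_1=-u_0,$$
and $\dot Q_c$ kills $o_0$ and $u_0$.

Define an even operator $\tau_c$ on $N_c$, lowering height by one, as follows. At a positive crossing it sends $u_1$ to $o_0$. At a negative crossing it sends $o_1$ to $-u_0$. In each case it kills the other three basis vectors.

**Lemma 4.1.** *$[Q_c,\tau_c]=y_cH_c$ and $[T_c,\tau_c]=-\dot Q_c$.*

*Proof.* We list the nonzero values. At a positive crossing they are
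$$[Q,\tau]u_0=\delta y\,o_0,\quad [Q,\tau]u_1=y\,o_1,\quad [S,\tau]o_1=-\delta\,o_0,\quad [S,\tau]u_1=u_0 .$$
At a negative crossing they are
$$[Q,\tau]o_0=y\,u_0,\quad [Q,\tau]o_1=\delta y\,u_1,\quad[\bar S,\tau]o_1=-\delta\,o_0,\quad[\bar S,\tau]u_1=u_0 .$$
Comparison with the table gives both identities. ∎

Now put
$$F=\sum_{a\prec c}H_aH_c,\qquad \nabla=\partial_h+F-\sum_c\tau_c .$$
The operator $F$ commutes with $Q$, and by Lemma 3.2 it induces $f$ on $C$.

**Lemma 4.2.** *$[\mathcal D,\nabla]=0$.*

*Proof.* By (3.3) and (3.1),
$$[\mathcal D,F]=\sum_{a\prec c}(\delta_aH_c-\delta_cH_a)=\sum_cy_cH_c .$$
By Lemma 4.1,
$$\Big[\mathcal D,\sum_c\tau_c\Big]=\sum_cy_cH_c-\dot Q.$$
Finally, $[\mathcal D,\partial_h]=-\dot Q$. The three contributions to $[\mathcal D,\nabla]$ cancel. ∎

It remains to move $\nabla$ from $N$ to $C$.

*Proof of Proposition 1.3.* Each $(N_\sigma,Q)$ is a graded free $k[h]$-module with free homology, so it is the direct sum of its homology and a contractible complex. We therefore have $k[h]$-linear maps
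$$\iota\colon C\to N,\qquad \pi\colon N\to C,\qquad\kappa\colon N\to N,$$
which preserve each vertex of the cube and have weights $0$, $0$ and $-3$. They satisfy $Q\iota=0$, $\pi Q=0$ and
$$\pi\iota=1,\qquad 1-\iota\pi=Q\kappa+\kappa Q,\qquad \kappa\iota=0,\quad\pi\kappa=0,\quad\kappa^2=0 .$$

Apply the homological perturbation lemma [Cr] to the perturbation $T$. It gives a differential on $C$,
$$\mathcal D'=\sum_{r\ge1}d_r,\qquad d_r=\pi T(-\kappa T)^{r-1}\iota .$$
It also gives chain maps between $(C,\mathcal D')$ and $(N,\mathcal D)$,
$$\iota'=\sum_{r\ge0}(-\kappa T)^r\iota,\qquad \pi'=\sum_{r\ge0}\pi(-T\kappa)^r,$$
with $\pi'\iota'=1$. All these sums are finite, because height is bounded.

The map $d_r$ raises height by $r$ and weight by $3-2r$. It is odd, so by $(\ast)$ it vanishes when $r$ is even. We have $d_1=\partial$. Put $d=d_3$. By Lemma 3.2 it has bidegree $(3,6)$. The component of $(\mathcal D')^2=0$ that raises height by $4$ reads $\partial d+d\partial=0$.

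Let $\nabla'=\pi'\nabla\iota'$. It commutes with $\mathcal D'$ by Lemma 4.2. Since $\pi'\iota'=1$, it satisfies
$$\nabla'(hx)=h\nabla'(x)+x .$$
So $\nabla'$ differs by a $k[h]$-linear map from coefficientwise differentiation on $C$, which we again call $\partial_h$.

The operator $\nabla'$ is even, so by $(\ast)$ its components change height by even amounts. The lowest component changes height by $-2$ and equals $\pi F\iota=f$. Thus
$$\nabla'=f+(\partial_h+A)+(\text{terms raising height by at least }2),$$
where $A$ is $k[h]$-linear and preserves height.

Now sort $[\mathcal D',\nabla']=0$ by change of height. The component of height $-1$ recovers $[\partial,f]=0$. The component of height $+1$ is
$$[\partial,\partial_h]+[\partial,A]+[d,f]=0 .$$
Since $[\partial,\partial_h]=-\dot\partial$, this is the stated identity. Setting $h=0$ and passing to homology gives $b=df-fd$. ∎

## 5 Torsion and trefoils

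*Proof of Theorem 1.2.* Over $\mathbb F_2$, Cheng's theorem and Proposition 1.3 give $df-fd=b\neq0$ on $\widetilde{Kh}(K;\mathbb F_2)$. Hence $f\ne0$ there, which proves (1).

Now let $k$ have characteristic zero. If every $m_i$ in (2.1) were zero, then $\widetilde{Kh}(K;k)$ would be one-dimensional, contradicting Kronheimer and Mrowka. So $m$ exists, and it is the least positive $m_i$.

Changing the $k[h]$-basis of $C$ changes $\partial_h$ by a $k[h]$-linear map that preserves height. It therefore changes $\dot\partial=[\partial_h,\partial]$ by a null-homotopic map. So we may compute the action of $\dot\partial$ on $H(C/h^m)$ in a basis adapted to (2.1).

Take a summand with $\partial x=h^mx'$. Its differential vanishes modulo $h^m$, and
$$\dot\partial x=m\,h^{m-1}x'\neq0\quad\text{in }H(C/h^m).$$
By Proposition 1.3, $df-fd$ is nonzero on $H(C/h^m)$. So $f$ is nonzero there, and so is $e=2f$. A null-homotopy of $e$ on $C$ would descend to $C/h^m$, so none exists. ∎

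*Proof of Corollary 1.4.* By Cheng's theorem there is a class $v\in\widetilde{Kh}^{i,j}(K;\mathbb F_2)$ with $bv\ne0$. The homology is then nonzero in bidegrees $(i,j)$ and $(i+1,j+2)$. Since $bv=dfv-fdv$, at least one of $fv$ and $dv$ is nonzero.

If $fv\neq0$, the homology is nonzero in bidegrees
$$(i-2,\,j-4),\qquad(i,\,j),\qquad(i+1,\,j+2).$$
These are a shift of $(0,2),(2,6),(3,8)$, the bidegrees of the right-handed trefoil.

If $dv\ne0$, the homology is nonzero in bidegrees
$$(i,\,j),\qquad(i+1,\,j+2),\qquad(i+3,\,j+6).$$
These are a shift of $(-3,-8),(-2,-6),(0,-2)$, the bidegrees of the left-handed trefoil. ∎

We close with two remarks on other coefficients.

First, the proofs of Theorem 1.2(1) and Corollary 1.4 work over any field for which $b\neq0$. Proposition 1.3 gives, more precisely, $\operatorname{rank}f\ge\frac12\operatorname{rank}b$. If $\widetilde{Kh}(K;k)$ is supported on one diagonal, then it has dimension $\det K$ and every positive $m_i$ equals $1$. In that case
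$$\operatorname{rank}f\ \ge\ \frac{\det K-1}{4}.$$

Second, suppose that $K$ is nontrivial and that $\widetilde{Kh}(K;\mathbb Z)$ has no 2-torsion. Its localization at $2$ is then free, and reduces modulo $2$ to $\widetilde{Kh}(K;\mathbb F_2)$ compatibly with $f$. Theorem 1.2(1) shows that $f$ is nonzero on this free module. Hence $e$ is nonzero on $\widetilde{Kh}(K;\mathbb Q)$.

## References

[Ba] W. Ballinger, *Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology*, arXiv:2004.10807.

[BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005) 1443–1499.

[BNM] D. Bar-Natan and K. Morrison, *The Karoubi envelope and Lee's degeneration of Khovanov homology*, Algebr. Geom. Topol. 6 (2006) 1459–1469.

[CG] A. Chandler and E. Gorsky, *Structures in HOMFLY-PT homology*, Exp. Math. 33 (2024) 817–842.

[Ch] Z. Cheng, *Khovanov torsion detects the unknot*, arXiv:2612.46750.

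[Cr] M. Crainic, *On the perturbation lemma, and deformations*, arXiv:math/0403266.

[GHM] E. Gorsky, M. Hogancamp and A. Mellit, *Tautological classes and symmetry in Khovanov–Rozansky homology*, Duke Math. J. 173 (2024) 2481–2561.

[Gr] J. Grlj, *Khovanov homology obstructs smooth sliceness of the Conway knot*, arXiv:2612.13936.

[KM] P. Kronheimer and T. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011) 97–208.

[KR] M. Khovanov and L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008) 1–91.

[KWZ] A. Kotelskiy, L. Watson and C. Zibrowius, *Immersed curves in Khovanov homology*, arXiv:1910.14584.

[L] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005) 554–586.

[R] J. Rasmussen, *Some differentials on Khovanov–Rozansky homology*, Geom. Topol. 19 (2015) 3031–3104.

[S1] T. Sano, *A $y$-ification of Khovanov homology*, arXiv:2602.17435.

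[S2] T. Sano, *$y$-ified Khovanov homology, Koszul duality, and knot concordance*, arXiv:2612.02249.
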